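# Ground-state correlations of arbitrarily many dipolar bosons in a double-well trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the two-site extended Bose-Hubbard Hamiltonian for $N$ dipolar bosons, keeping both the correlated hopping $K_c$ and the pair hopping $K_p$. We prove that the left-right entanglement entropy equals $\log_2W$, where $W$ is an explicit algebraic function of $N$ and the couplings. The error is bounded by one constant for all $N$ and all couplings. We obtain companion formulas for the Fisher information and the coherence visibility. Without pair hopping the largest entropy is $\frac23\log_2N+O(1)$. With pair hopping it comes within a bounded number of bits of the absolute maximum $\log_2(N+1)$, and this requires the onsite interaction to lie within $O(|K_p|/N^2)$ of $-2|K_p|$. We also determine the NOON-state infidelity uniformly in $N$, and show that pair hopping sets a floor that correlated hopping cannot remove.

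## 1 Introduction

Bosons in a double well can form an atomic coherent state, a number-squeezed Fock state or a Schrödinger-cat (NOON) state, depending on the ratio of interaction to tunneling. The Fisher information $F$, the coherence visibility $\alpha$ and the entanglement entropy $S$ distinguish these states. For the ordinary two-site Bose-Hubbard model they have been studied numerically [1], variationally [2], and exactly for $N\le4$ [3]. Using a continuum approximation, Buonsante *et al.* [4] identified the large-$N$ regimes of that model, including a critical window of width $N^{-2/3}$ where the entropy scales anomalously.

Dipolar forces add correlated hopping and pair hopping. Pizzardo, Mazzarella and Salasnich [5] computed $F$, $\alpha$ and $S$ for $N=2,3$ with $K_p=0$, and found that correlated hopping can both create and destroy cat states. They suggested that for larger $N$ the entropy maximum moves to weaker interactions and the range of high coherence shrinks.

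With pair hopping, the mean-field phases are known [6–8]. There is also a Bethe-ansatz solution, whose equations are solved numerically [7]. The closest work to ours is that of Vianello, Mazzarella and Salasnich [8], who combine mean-field theory with exact diagonalization and observe local maxima of $S$ at the transitions to the NOON phase.

The Hamiltonian is equivalent to the anisotropic Lipkin-Meshkov-Glick model. Dusuel and Vidal [9] found the finite-size exponents of its spin correlations at fixed anisotropy, and noted that the isotropic case cannot be recovered as a limit of those results. The entropy usually studied in that model [10] refers to a partition of the particles, and differs from the entropy between the wells.

Here we determine $F$, $\alpha$ and $S$ with error bounds that are uniform in $N$ and in all four couplings. To our knowledge, no such uniform result was available, even for $K_p=0$. Uniformity matters because the largest entropies occur in windows that shrink as $N$ grows. The proof combines a variational bound on the energy with uncertainty relations that bound the entropy of one spin component from below.

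## 2 The system

We start from the two-mode Hamiltonian of Ref. [5],

$$
\begin{aligned}
H={}&-J(a_L^\dagger a_R+\text{h.c.})+\frac U2\sum_{k=L,R}n_k(n_k-1)\\
&+K_c\big[a_L^\dagger(n_L+n_R)a_R+\text{h.c.}\big]+K_p\big(a_L^{\dagger2}a_R^2+\text{h.c.}\big),
\end{aligned}\tag{1}
$$

where $U$ includes the nearest-neighbor interaction. The couplings are arbitrary real numbers and $N\ge2$.

The operators $L_+=L_x+iL_y=a_L^\dagger a_R$ and $L_z=(n_L-n_R)/2$ describe a spin $j=N/2$. Correlated hopping only renormalizes $J$ (see, e.g., [8]). Up to a constant,

$$
H=-2J_NL_x+UL_z^2+2K_p(L_x^2-L_y^2),\qquad J_N=J-(N-1)K_c. \tag{2}
$$

We exclude the trivial case $J_N=U=K_p=0$. The map $a_R\to-a_R$ reverses $J_N$ and preserves $F,\alpha,S$, so we may replace $2J_N$ by $h=2|J_N|$.

Since $L_x^2+L_y^2+L_z^2=j(j+1)$, the three quadratic coefficients can be shifted by a common amount. With $q=\min(U,-2|K_p|)$, put

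$$
u_x=2K_p-q,\qquad u_y=-2K_p-q,\qquad u_z=U-q. \tag{3}
$$

These are nonnegative and at least one vanishes. Let $D=\max(u_y,u_z)$ and $d=\min(u_y,u_z)$, and define

$$
\mu=\min\Big(j,\frac h{2u_x}\Big),\qquad \ell=j-\mu,\qquad g=h-2u_x\mu\ge0, \tag{4}
$$

with $\mu=j$ if $u_x=0$. Up to a constant, $H$ then equals a sum of nonnegative operators,

$$
H'=u_x(L_x-\mu)^2+g(j-L_x)+u_yL_y^2+u_zL_z^2. \tag{5}
$$

Note that $\ell>0$ implies $u_x>0$ and $g=d=0$. We denote by $T$ the transverse component whose coefficient is $D$. Thus $T=L_z$ for $U\ge-2K_p$ and $T=L_y$ for $U<-2K_p$.

*Quantum analysis.* We expand a normalized state as $\psi=\sum_{m=-j}^jc_m|j+m,j-m\rangle$ and set $p_m=|c_m|^2$. With $b_m=\sqrt{j(j+1)-m(m+1)}$,

$$
(L_x\psi)_m=\frac{b_{m-1}c_{m-1}+b_mc_{m+1}}2,\qquad (iL_y\psi)_m=\frac{b_{m-1}c_{m-1}-b_mc_{m+1}}2. \tag{6}
$$

If the lowest level is degenerate, "ground state" means any ground state of definite left-right parity. Hence $\langle L_y\rangle=\langle L_z\rangle=0$ in a ground state.

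We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $N$, of the couplings and of the state. We write $A\asymp B$ if $A\lesssim B\lesssim A$. The symbol $O(\cdot)$ is uniform in the same sense.

## 3 Analysis parameters

We use the three indicators of Ref. [5].

- *Fisher information.* The normalized variance of the imbalance is $F=\langle L_z^2\rangle/j^2$.
- *Coherence visibility.* The fringe contrast is $\alpha=2|\langle a_L^\dagger a_R\rangle|/N=|\langle L_x\rangle|/j$.
- *Entanglement entropy.* The entropy of either well is $S=-\sum_mp_m\log_2p_m\le\log_2(N+1)$.

To estimate $S$, let $P(k)$ be the sum of the $\lfloor k\rfloor$ largest probabilities $p_m$.

**Lemma 1.**

(a) If $P(k)\lesssim(k/W)^{1/17}$ for $1\le k\le W$, then $S\ge\log_2W-O(1)$.

(b) If $W\ge1$ and $\sum_mp_m\big||m|-z\big|\lesssim W$ for some real $z$, then $S\le\log_2W+O(1)$.

*Proof.* (a) Let $R_m$ be the rank of $p_m$ in decreasing order. Then $p_m\le1/R_m$, so $S\ge\sum p_m\log_2R_m$. Moreover,
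$$\sum_m p_m\ln(W/R_m)\le\int_0^\infty P(We^{-t})\,dt=O(1).$$

(b) Apply Gibbs' inequality with the weights $\exp(-||m|-z|/W)$, whose sum is $O(W)$. ∎

## 4 The ground state: analytical results for an arbitrary number of atoms

*Ground state with arbitrary $N$: characteristic scales.* Let $s$ be the largest $t\in[1,j]$ such that

$$
u_xt^4+(g+dj)\,t^3\le Dj(\ell+t), \tag{7}
$$

with $s=1$ if there is none. Define

$$
r=\sqrt{j(\ell+s)}. \tag{8}
$$

Then $s\le\sqrt{js}\le r\le\sqrt2\,j$. Omitting entries whose denominator vanishes, we have explicitly

$$
s\asymp\max\Big\{1,\ \min\Big[j,\ \Big(\frac{Dj}{g+dj}\Big)^{1/2},\ \Big(\frac{Dj}{u_x}\Big)^{1/3}+\Big(\frac{Dj\ell}{u_x}\Big)^{1/4}\Big]\Big\}. \tag{9}
$$

Roughly, $s$ measures the spread of the spin along the $x$ axis and $r$ its distance from that axis.

**Lemma 2.** Every ground state satisfies

$$
\|L_y\psi\|+\|L_z\psi\|\lesssim r,\qquad\|T\psi\|\lesssim r/s. \tag{10}
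$$

If $\ell>0$, it also satisfies $\|(L_x-\mu)\psi\|\lesssim s$.

*Proof.* For $j<32$ we have $r\asymp s\asymp1$ and the claims are trivial. Let $j\ge32$ and set
$$e_1=u_xs^2+gs+djs,\qquad e_2=Dr^2/s^2.$$
By (7), $s<j$ implies $e_1\ge e_2$ and $e_1>0$. Likewise, $s>1$ implies $e_1\le e_2$ and $D>0$. We shall also use

$$
L_y^2+L_z^2=j+(j-L_x)(j+L_x)\le j+2j(j-L_x). \tag{11}
$$

Label the eigenvectors of $L_x$ by $n=j-L_x$, and put $\beta_n=\sqrt{(n+1)(N-n)}$. For a suitable choice of phases,

$$
2i(Tf)_n=\beta_{n-1}(f_{n-1}-f_{n+1})+(\beta_{n-1}-\beta_n)f_{n+1}.
$$

Take the trial vector $f_n=\max(0,w-|n-n_0|)$, with $w=\lceil s/8\rceil$ and $n_0=\lceil\ell\rceil+2w$. Both $f$ and $Tf$ are supported in $|n-n_0|\le w$, where $n\asymp\ell+s$ and $n\le3j/2$.

In that range $\beta_{n-1},\beta_n\asymp r$. Since $|\beta_n^2-\beta_{n-1}^2|\le N$, we also have $|\beta_n-\beta_{n-1}|\lesssim j/r\le r/s$. Therefore $|(Tf)_n|\lesssim r$. As $\|f\|^2\asymp w^3$, it follows that $\|Tf\|\lesssim(r/s)\|f\|$.

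The other terms of (5) are bounded using $|n-\ell|\lesssim s$, Eq. (11), and the fact that $g=d=0$ unless $\ell=0$. The variational principle gives

$$
\langle\psi|H'|\psi\rangle\lesssim e_1+e_2, \tag{12}
$$

and this bounds each term of (5) separately.

If $s=j$, the first bound in (10) and the bound on $L_x-\mu$ are trivial. If $s<j$, then $\langle H'\rangle\lesssim e_1$, and there are two cases.

- For $\ell>0$ we have $e_1=u_xs^2$, so $\|(L_x-\mu)\psi\|\lesssim s$.
- For $\ell=0$, one of the three terms of $e_1$ is at least $e_1/3$. This gives, respectively, $\|(j-L_x)\psi\|\lesssim s$, or $\langle j-L_x\rangle\lesssim s$, or $\langle L_y^2+L_z^2\rangle\lesssim js$.

In every case the first bound in (10) follows, with the help of (11). It contains the second bound when $s=1$. When $s>1$, Eq. (12) gives $D\|T\psi\|^2\lesssim e_2$, which is the second bound. ∎

*Ground state with arbitrary $N$: formulas for $F$, $\alpha$, $S$.* Our main result is the following.

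**Theorem 1.** For every $N\ge2$, all couplings and every ground state,

$$
\boxed{\;S=\log_2W+O(1),\qquad W=\begin{cases}\dfrac rs,&U\ge-2K_p,\\[2ex]\dfrac{\mu s}r+\dfrac r{s^2}+\dfrac{s^2}r,&U<-2K_p.\end{cases}\;}\tag{13}
$$

For $U\ge-2K_p$ the Fisher information obeys $1+N^2F\asymp r^2/s^2$. For $U<-2K_p$ it obeys

$$
1+N^2F\asymp r^2,\qquad F=1-\frac{\mu^2}{j^2}+O\Big(\frac sj+\frac\ell{js^2}\Big). \tag{14}
$$

If $d=0$, which includes all cases with $K_p\ge0$, the visibility is

$$
\alpha=\frac\mu j+O\Big(\frac sj\Big). \tag{15}
$$

If $d>0$ and $h>0$, Eq. (15) holds with the error multiplied by $1+dj/h$.

The main difficulty is the lower bound on $S$. A large variance of $L_z$ does not imply a large entropy, as the NOON state shows. We must exclude concentration of $p_m$ on any small set.

*Uncertainty relations for the number distribution.* In Lemmas 3–5, $\psi$ is any normalized state. Fix $\nu\in[0,j]$, and put $X=L_x-\nu$ and $\rho=\sqrt{j(j+1)-\nu^2}\ge1$. Then

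$$
\rho^2-L_z^2=L_y^2+X^2+2\nu X. \tag{16}
$$

Rotations about $z$ preserve $p_m$, so the lemmas also hold with $L_x$ and $L_y$ interchanged.

**Lemma 3.** For every $m$,

$$
(\rho^2-m^2)\,p_m\le8\|X\psi\|\,\|L_y\psi\|+4\|L_z\psi\|. \tag{17}
$$

*Proof.* We use a discrete analogue of Sonin's energy function [11],

$$
I_m=\tfrac14b_m^2(p_m+p_{m+1})-\tfrac12\nu b_m\operatorname{Re}(\bar c_mc_{m+1}).
$$

From (6) and $b_{m-1}^2-b_m^2=2m$ we get

$$
I_{m-1}-I_m=\operatorname{Re}\big[\overline{(X\psi)_m}\,(iL_y\psi)_m\big]+\tfrac12mp_m.
$$

Since $I_j=0$, summation gives $I_m\le\|X\psi\|\|L_y\psi\|+\frac12\|L_z\psi\|$. On the other hand, if $b_m\ge\nu$,

$$
I_m\ge\tfrac14b_m(b_m-\nu)(p_m+p_{m+1})\ge\tfrac18(b_m^2-\nu^2)(p_m+p_{m+1}).
$$

One of $b_{m-1}^2-\nu^2$ and $b_m^2-\nu^2$ equals $\rho^2-m^2+|m|$. This proves (17) for $|m|<\rho$, and otherwise (17) is trivial. ∎

Lemma 3 gives no information near the turning points $m=\pm\rho$. For these we use a discrete form of the IMS localization formula [12].

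**Lemma 4.** Let $\eta\ge\rho$ and $\xi=\nu\rho\,\eta^{-3/2}$. Let $\chi(t)$ equal $1$ for $t\le\eta$, vanish for $t\ge2\eta$, and be linear in between. Then $\varphi=\chi(\rho^2-L_z^2)\psi$ satisfies

$$
\|L_y\varphi\|^2+\langle(L_z^2-\rho^2)_+\rangle\le2\nu\|X\psi\|+9\eta(1+\xi)^2, \tag{18}
$$

where $t_+=\max(t,0)$ and the average is taken in $\psi$.

*Proof.* By (16),

$$
\|L_y\varphi\|^2\le2\eta-\langle(L_z^2-\rho^2)_+\rangle-2\nu\langle\varphi|X|\varphi\rangle.
$$

Writing $\chi_m=\chi(\rho^2-m^2)$, we have

$$
\langle\varphi|X|\varphi\rangle=\operatorname{Re}\langle\chi^2\psi|X\psi\rangle-\tfrac12\sum_mb_m(\chi_m-\chi_{m+1})^2\operatorname{Re}(\bar c_mc_{m+1}).
$$

Suppose $\chi_m\ne\chi_{m+1}$. Some $n\in\{m,m+1\}$ then has $\rho^2-n^2>\eta$. Hence $|m|,|m+1|\le2\rho$ and $|2m+1|\le3\rho$, so $|\chi_m-\chi_{m+1}|\le3\rho/\eta$.

Also, some $n\in\{m,m+1\}$ has $\rho^2-n^2<2\eta$. Hence $b_m^2\le\nu^2+2\eta+2\rho$, so $b_m\le\nu+2\sqrt\eta$. Therefore

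$$
2\nu|\langle\varphi|X|\varphi\rangle|\le2\nu\|X\psi\|+\frac{9\nu(\nu+2\sqrt\eta)\rho^2}{\eta^2}\le2\nu\|X\psi\|+9\eta(\xi^2+2\xi),
$$

and (18) follows. ∎

We shall twice use the elementary inequality

$$
\min\big\{M^{-1/2}+t^{-2},\ t(t/M)^{1/8}\big\}\le2M^{-1/17}\qquad(M\ge1,\ t>0). \tag{19}
$$

To verify it, take the first entry if $t\ge M^{1/17}$ and the second otherwise.

**Lemma 5.** Suppose $\|L_y\psi\|,\|L_z\psi\|\lesssim\rho$. Let $\sigma\ge\max(1,\|X\psi\|)$ and $\tau\ge\max(\rho/\sigma,\|L_y\psi\|)$. For all $k\ge1$:

(i) if $\nu>0$, then $P(k)\lesssim(k\tau/\nu)^{1/2}+(\sigma/\nu)^2$;

(ii) $P(k)\lesssim(\sigma\tau/\rho)\,(k\sigma^2/\rho)^{1/8}$;

(iii) if moreover $\|L_z\psi\|\lesssim\rho/\sigma$, then $P(k)\lesssim(k\sigma/\rho)^{1/17}$.

*Proof.* (i) We may assume $\sigma\le\nu$, so that $\|L_x\psi\|\le2\nu$ and $\rho\le\nu\tau$. Lemma 3, with $0$ in place of $\nu$, gives $[j(j+1)-m^2]p_m\lesssim\nu\tau$.

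For $\theta>0$, let $\mathcal E$ project on the sites where $j(j+1)-m^2\le\theta^2\nu^2$. Since $L_x^2\le j(j+1)-L_z^2$, we have $\|\mathcal EL_x\|\le\theta\nu$. From $\nu\psi=L_x\psi-X\psi$ we obtain $\|\mathcal E\psi\|\le\theta+\sigma/\nu$. Thus

$$
P(k)\lesssim\frac{k\tau}{\theta^2\nu}+\theta^2+\frac{\sigma^2}{\nu^2}.
$$

The choice $\theta^4=k\tau/\nu$ proves (i).

(ii) Put $\kappa=\sigma\tau/\rho\ge1$, $M=\rho/(k\sigma^2)$ and $\omega=\nu\sigma^3/\rho^2$. We may assume $M\ge1$.

If $\omega>M^{-3/4}$, then

$$
\frac{k\tau}\nu=\frac\kappa{\omega M}\le\kappa M^{-1/4},\qquad\frac\sigma\nu=\frac1{\omega k^2M^2}\le M^{-5/4},
$$

and (ii) follows from (i).

If $\omega\le M^{-3/4}$, take $\eta=\rho^2/(\sigma^2\sqrt M)$, which lies in $[\rho,\rho^2]$. Then $\xi=\omega M^{3/4}\le1$ and $\nu\sigma/\eta=\omega\sqrt M\le1$. Lemma 4 gives $\|L_y\varphi\|^2\lesssim\eta$.

Now apply Lemma 3 with $y$ and $z$ interchanged, which amounts to a rotation about $x$. Each eigenvalue $n$ of $L_y$ with $|n|\le\rho/2$ then has probability $O(\sigma/\rho)$. Hence

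$$
\langle(\eta+L_y^2)^{-1}\rangle\lesssim\frac\sigma\rho\sum_n\frac1{\eta+n^2}+\frac1{\rho^2}\lesssim\frac\sigma{\rho\sqrt\eta}.
$$

By the Cauchy-Schwarz inequality,

$$
\sum_{\rho^2-m^2\le\eta}p_m\le\langle\psi|\varphi\rangle\le\Big[\langle(\eta+L_y^2)^{-1}\rangle\,\big(\eta+\|L_y\varphi\|^2\big)\Big]^{1/2}\lesssim\Big(\frac{\sigma\sqrt\eta}\rho\Big)^{1/2}=M^{-1/8}.
$$

On the remaining sites Lemma 3 gives $p_m\lesssim\sigma\tau/\eta$, so any $k$ of them carry weight $O(\kappa M^{-1/2})$. This proves (ii).

(iii) Now put $M=\rho/(k\sigma)$ and assume $M\ge1$. Lemma 3 gives $p_m\lesssim\sigma/\rho$ for $|m|\le\rho/2$. By Chebyshev's inequality the other sites carry weight $O(\sigma^{-2})$. Thus $P(k)\lesssim M^{-1}+\sigma^{-2}$.

Part (ii) with $\tau\asymp\rho$ gives $P(k)\lesssim\sigma(\sigma/M)^{1/8}$. Inequality (19) with $t=\sigma$ completes the proof. ∎

*Proof of Theorem 1.* The claims are trivial for $j<32$, so let $j\ge32$. We begin with the entropy. The hypotheses of Lemma 5 are supplied by Lemma 2, and bounds on $P(k)$ are converted into lower bounds on $S$ by Lemma 1(a).

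**Case 1: $\ell\le s$.** Here $r^2\asymp js$ and $\mu+s\asymp j$. Thus $W\asymp j/r$ if $T=L_z$, and $W\asymp r$ if $T=L_y$. In both situations (10) reads
$$\|L_z\psi\|\lesssim W,\qquad\|L_y\psi\|\lesssim j/W.$$
The upper bound on $S$ is Lemma 1(b) with $z=0$. The lower bound follows from Lemma 5(iii), with $x$ and $y$ interchanged, $\nu=0$, $\rho\asymp j$ and $\sigma\asymp j/W$.

**Case 2: $\ell>s$ and $T=L_z$.** Take $\nu=\mu$ and $\sigma\asymp s$. Then $\rho^2=j+\ell(j+\mu)\asymp r^2$ and $\|L_z\psi\|\lesssim W\asymp\rho/\sigma$. Lemmas 1(b) and 5(iii) give the two bounds.

**Case 3: $\ell>s$ and $T=L_y$.** Take $\nu=\mu$, $\rho\asymp r$, $\sigma\asymp s$ and $\tau\asymp r/s$. Write $W=W_1+W_2+W_3$, where

$$
W_1=\mu s/r,\qquad W_2=r/s^2,\qquad W_3=s^2/r.
$$

Since $\sigma\tau\asymp\rho$, Lemma 5(ii) gives $P(k)\lesssim(k/W_2)^{1/8}$. Hence $S\ge\log_2W_2-O(1)$.

Next apply Lemma 5(ii) with $x$ and $y$ interchanged, and with parameters $\nu'=0$, $\rho'\asymp j$, $\sigma'\asymp r/s$, $\tau'\asymp\mu+s$. This choice is admissible because $js/r\lesssim\mu+s$. Indeed, either $\mu\ge j/2$, and we use $s\le r$, or $\mu<j/2$, and then $r\asymp j$. Using $r\lesssim j$, we obtain

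$$
P(k)\lesssim(1+\mu/s)\,(k/W_3)^{1/8}. \tag{20}
$$

If $\mu\le s$, then $W_1\le W_3$, and (20) gives $S\ge\log_2W_3-O(1)$.

If $\mu>s$, then $W_3<W_1$. Put $t=\mu/s=W_1/W_3$ and $M=W_1/k$. Lemma 5(i), with the unprimed parameters, gives $P(k)\lesssim M^{-1/2}+t^{-2}$. Equation (20) gives $P(k)\lesssim t(t/M)^{1/8}$. By (19), $S\ge\log_2W_1-O(1)$.

In either situation $S\ge\log_2W-O(1)$.

For the upper bound, apply Lemma 4 with $\eta=\rho W$, noting that $W\ge W_2+W_3\ge2$. We have
$$\xi^2\asymp\frac{\mu^2}{rW^3}=\frac{W_1^2W_2}{W^3}\le1,$$
so $\langle(L_z^2-\rho^2)_+\rangle\lesssim rW$. Equation (16) gives
$$\langle\rho^2-L_z^2\rangle\lesssim r^2/s^2+s^2+\mu s=rW.$$
Together these imply $\langle|\rho^2-L_z^2|\rangle\lesssim rW$, and hence $\sum p_m\big||m|-\rho\big|\lesssim W$. Lemma 1(b) completes the proof of (13).

**Fisher information.** The upper bounds on $1+N^2F$ are contained in (10). Lemma 1(b) gives $S\le\log_2(1+\|L_z\psi\|)+O(1)$, so (13) implies $1+N^2F\gtrsim W^2$. This settles the case $T=L_z$.

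Let $T=L_y$. For $\ell=0$ the second formula in (14) follows from (10). For $\ell>0$ it follows from Lemma 2 and (16) with $\nu=\mu$.

Fix a large constant $C_1$. If $s\ge C_1$ and $\ell\ge C_1s$, that formula gives $F\ge\ell/(2j)$, so $N^2F\gtrsim r^2$. If $s<C_1$, then $W\ge r/s^2\gtrsim r$. If $\ell<C_1s$, then $W\ge(\mu+s)s/r\gtrsim js/r\gtrsim r$. In all three situations $1+N^2F\gtrsim r^2$.

**Visibility.** For $\ell>0$, Eq. (15) follows from Lemma 2, and for $s=j$ it is trivial. Otherwise $\mu=j$ and $\langle H'\rangle\lesssim e_1$. If $d=0$, the proof of Lemma 2 shows that $\langle j-L_x\rangle\lesssim s$. If $d>0$, then $u_x=0$ and $g=h$, so $h\langle j-L_x\rangle\lesssim(h+dj)s$. ∎

*Ground state with arbitrary $N$: distance from the NOON state.* Let $\delta=1-p_j-p_{-j}$. Then $1-\delta$ is the fidelity of the ground state with $(|N,0\rangle\pm|0,N\rangle)/\sqrt2$, the sign being its parity.

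**Theorem 2.** Let $N\ge5$ and $U<0$, and define $\varepsilon\ge0$ by

$$
\varepsilon^2=\frac N{(N-1)^2}\,\frac{J_N^2}{U^2}+\frac{N(N-1)}{2(N-2)^2}\,\frac{K_p^2}{U^2}. \tag{21}
$$

Then $\delta\asymp\min(1,\varepsilon^2)$ and $\delta=\varepsilon^2[1+O(\varepsilon)]$.

The leading term is that of ordinary perturbation theory, used for $K_p=0$ in [4]. The theorem adds two-sided control for all $N\ge5$ and all $\varepsilon$.

*Proof.* Up to a constant, $H=|U|Q+V$, where $Q=j^2-L_z^2$ and $V=-2J_NL_x+K_p(L_+^2+L_-^2)$. The trial state $|N,0\rangle$ shows that the lowest eigenvalue $E$ of $|U|Q+V$ is at most $0$.

Write $\psi=\psi_0+\psi'$, with $\psi_0$ supported on $m=\pm j$ and $\psi'$ on $|m|<j$. Let $G$ equal $(|U|Q)^{-1}$ on $|m|<j$ and $0$ on $m=\pm j$.

For $|m|<j$ we have $Q_m=j^2-m^2\ge N-1$, and each of $b_{m-2}^2,\dots,b_{m+1}^2$ that occurs in $V$ is at most $Q_m+2N$. The pentadiagonal matrix $GV$ therefore has entries $O(\varepsilon)$, so $\|GV\|\lesssim\varepsilon$.

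On $|m|<j$ the eigenvalue equation is $(|U|Q-E)\psi'=-V\psi$. As $E\le0$, this gives $\sqrt\delta\le\|GV\psi\|\lesssim\varepsilon$.

Next,

$$
V|N,0\rangle=-J_N\sqrt N\,|N-1,1\rangle+K_p\sqrt{2N(N-1)}\,|N-2,2\rangle,
$$

and similarly for $|0,N\rangle$. For $N\ge5$ the four Fock states produced are distinct, so $\|GV\psi_0\|=\varepsilon\sqrt{1-\delta}$.

Suppose $\delta\le1/2$. The eigenvalue equation at $m=\pm j$ gives $|E|\lesssim\varepsilon|U|N\sqrt\delta$. From $\psi'=-GV\psi_0-GV\psi'+EG\psi'$ we then obtain

$$
\sqrt\delta=\varepsilon\sqrt{1-\delta}+O(\varepsilon\sqrt\delta).
$$

Hence $\varepsilon\lesssim\sqrt\delta$ whenever $\delta$ is below a small constant. Together with $\sqrt\delta\lesssim\varepsilon$, this proves both claims. ∎

*Discussion.* Theorem 2 shows when the mechanism of Ref. [5] works for large $N$. For $U<0$, the ground state approaches a NOON state if and only if

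$$
|J-(N-1)K_c|\ll|U|\sqrt N\qquad\text{and}\qquad|K_p|\ll|U|.
$$

Correlated hopping can always satisfy the first condition, but it has no effect on the second. For small $|K_p/U|$ and large $N$, the best attainable infidelity is about $K_p^2/(2U^2)$.

Theorem 1 also determines how much entanglement can be produced by tuning $K_c$.

**Corollary.** Fix $N$, $J$ and $(U,K_p)\ne(0,0)$. Then $\sup_{K_c}S=\log_2W_*+O(1)$, where

$$
W_*=\begin{cases}\min\big\{N,\ N^{2/3}\gamma^{1/6}+\gamma^{-1/2}\big\},&U<-2|K_p|,\\[1ex]\min\Big\{N,\ N^{1/2}\Big(1+\dfrac{|K_p|}{U+2|K_p|}\Big)^{1/4}\Big\},&U>-2|K_p|.\end{cases}\tag{22}
$$

Here $\gamma=(U+2K_p)/(U-2K_p)$. On the line $U=-2|K_p|$ we have $W_*=N$.

*Proof.* As $K_c$ varies, $h$ covers $[0,\infty)$. We may assume $j>1$. We always have $W\lesssim r\lesssim j$, and $W\asymp\sqrt j$ for $h\to\infty$.

(a) Let $U<-2|K_p|$, so that $T=L_y$, $d=0$ and $D/u_x=\gamma$. The upper bound follows from (7) in four cases.

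- If $s=1$ and $\ell=0$, then $W\asymp\sqrt j\le j^{2/3}\gamma^{1/6}+\gamma^{-1/2}$.
- If $s=1$ and $\ell>0$, then $W\lesssim r\le\gamma^{-1/2}$.
- If $s>1$ and $\ell\le s$, then $s^3\le2\gamma j$, so $W\lesssim\sqrt{js}\lesssim j^{2/3}\gamma^{1/6}$.
- If $1<s<\ell$, then $s^4=\gamma r^2$ and $s^3\ge\gamma j$, so $W\lesssim\gamma^{-1/2}+j\gamma^{1/2}/s\le\gamma^{-1/2}+j^{2/3}\gamma^{1/6}$.

Conversely, $h=2ju_x$ gives $W\asymp\sqrt{js}\ge\min(j,j^{2/3}\gamma^{1/6})$. At $h=0$ we have $r\asymp j$. Then either $s\in\{1,j\}$ and $W\asymp j$, or $W\ge r/s^2=\gamma^{-1/2}$.

(b) Let $K_p\ge0$ and $U\ge-2K_p$, so that $u_x=4K_p$, $D=U+2K_p$ and $W=r/s$. If $\ell=0$ or $s=j$, then $W\lesssim\sqrt j$. Otherwise $u_xs^4\ge Dr^2$, so $W\lesssim\sqrt j\,(u_x/D)^{1/4}$.

Conversely, for $K_p>0$ and $h=0$ we have $r\asymp j$, and either $s=1$ or $u_xs^4\le Dr^2$. Thus $W\gtrsim\min\{j,\sqrt j\,(u_x/D)^{1/4}\}$.

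(c) Let $K_p<0$ and $U\ge2K_p$, so that $u_x=\ell=0$, $u_y=4|K_p|$ and $u_z=U+2|K_p|$. If $u_z\ge u_y$, then $W\le\sqrt j$. Otherwise $W\asymp\sqrt{js}$, and $s$ is largest at $h=0$, where it equals $\min\{j,(u_y/u_z)^{1/2}\}$. ∎

Thus, for large $N$, an entropy $\log_2N-O(1)$ is attainable precisely when $\big|U+2|K_p|\big|=O(|K_p|/N^2)$. For $K_p=0$ the largest entropy is $\frac23\log_2N+O(1)$.

Let us locate that maximum. For $K_p=0$ and $U<0$, put $x=2|J_N|/(N|U|)$. Equations (9), (13) and (15) become

$$
W\asymp1+\sqrt N\min(1,x)\Big[1+\big(|x-1|+N^{-2/3}\big)^{-1/4}\Big],\qquad\alpha=\min(1,x)+O(N^{-1/2}). \tag{23}
$$

For $U\ge0$ we have $W\le\sqrt j$. At fixed $J_N\neq0$ and large $N$, every maximizer of $S$ therefore satisfies

$$
U=-\frac{2|J_N|}N\big[1+O(N^{-2/3})\big].
$$

High coherence survives only for attractions $|U|\lesssim|J_N|/N$. This proves both expectations of Ref. [5] on the attractive side. It also establishes rigorously the scaling found in the continuum approximation of Ref. [4].

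Finally, consider the phase diagram of Ref. [8], with $\Lambda=UN/(2|J_N|)$ and $\Pi=K_pN/|J_N|\ge0$ held fixed. In units of $|J_N|/j$ we have $h=2j$, $u_x=\max(2\Pi,\Pi-\Lambda)$, $D=|\Lambda+\Pi|$ and $d=0$. Substitution in (9) and (13) gives the following orders, with constants that now depend on $\Lambda$ and $\Pi$.

| Location | $s$ | $r$ | $S$, up to $O(1)$ |
|---|---|---|---|
| Josephson phase, $u_x<1$ | $1$ | $N^{1/2}$ | $\frac12\log_2N$ |
| NOON or phase-NOON phase, $u_x>1$, $D>0$ | $N^{1/2}$ | $N$ | $\frac12\log_2N$ |
| Continuous transition, $\Lambda=\Pi-1$, $\Pi<\frac12$ | $N^{1/3}$ | $N^{2/3}$ | $\frac23\log_2N$ |
| Continuous transition, $\Pi=\frac12$, $\Lambda>-\frac12$ | $N^{1/3}$ | $N^{2/3}$ | $\frac13\log_2N$ |
| First-order transition, $\Lambda=-\Pi$, $\Pi>\frac12$ | $1$ | $N$ | $\log_2N$ |
| Triple point, $\Pi=-\Lambda=\frac12$ | $1$ | $N^{1/2}$ | $\frac12\log_2N$ |

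Exactly on the first-order line, $H$ is diagonal in the eigenbasis of $L_x$. These states are Fock states sent through a balanced beam splitter, whose broad number distributions and entanglement are familiar in optics [13,14].

Theorem 1 also gives the crossover away from that line, which an expansion at fixed anisotropy does not reach. For fixed $\Pi>\frac12$ and $D\le1$,

$$
s\asymp1+D^{1/4}N^{1/2},\qquad W\asymp\begin{cases}N/s,&\Lambda\ge-\Pi,\\ N/s^2+s,&\Lambda<-\Pi.\end{cases}\tag{24}
$$

The entropy peak observed at this transition in Ref. [8] therefore has height $\log_2N+O(1)$, and its top has width of order $N^{-2}$ in $\Lambda$. The peak is strongly asymmetric. On the NOON side, $S$ first falls to $\frac13\log_2N+O(1)$, at $D\asymp N^{-2/3}$, and then rises to $\frac12\log_2N+O(1)$.

## 5 Conclusions and perspectives

We have extended the analysis of Ref. [5] from two and three atoms without pair hopping to any number of atoms and all couplings. The ground-state correlations are governed by the mean-field coherence $\mu$ and the two scales $s$ and $r$. Equation (13) fixes the entanglement entropy up to a bounded error across all phases, transitions and finite-size crossovers. Pair hopping limits the NOON fidelity reachable through correlated hopping, and it raises the largest ground-state entropy from $\frac23\log_2N$ to $\log_2N$.

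Two limitations remain. We have not computed the constants in Theorem 1, so exact diagonalization is more precise at small $N$. The visibility estimate also loses its force when $K_p<0$, $U>2K_p$ and $J_N$ is very small, where the relative phases $0$ and $\pi$ are nearly degenerate. Natural next steps are the constant term of $S$ in the crossover (24) and the extension to unequal wells.

## References

1. G. Mazzarella, L. Salasnich, A. Parola, F. Toigo, Phys. Rev. A **83**, 053607 (2011); arXiv:1103.1976.
2. L. Dell'Anna, Phys. Rev. A **85**, 053608 (2012); arXiv:1108.6188.
3. M. Galante, G. Mazzarella, L. Salasnich, *Analytical results on quantum correlations of few bosons in a double-well trap*, arXiv:1410.5321.
4. P. Buonsante, R. Burioni, E. Vescovi, A. Vezzani, Phys. Rev. A **85**, 043625 (2012); arXiv:1112.3816.
5. M. Pizzardo, G. Mazzarella, L. Salasnich, *Quantum correlations of few dipolar bosons in a double-well trap*, arXiv:1603.06724.
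6. Q. Zhu, Q. Zhang, B. Wu, J. Phys. B **48**, 045301 (2015); arXiv:1404.6346.
7. D. Rubeni, J. Links, P. S. Isaac, A. Foerster, *Two-site Bose-Hubbard model with nonlinear tunneling: classical and quantum analysis*, arXiv:1606.08816.
8. C. Vianello, G. Mazzarella, L. Salasnich, *Equilibrium and dynamical quantum phase transitions in dipolar atomic Josephson junctions*, arXiv:2602.20322.
9. S. Dusuel, J. Vidal, Phys. Rev. B **71**, 224420 (2005); arXiv:cond-mat/0412127.
10. J. I. Latorre, R. Orús, E. Rico, J. Vidal, Phys. Rev. A **71**, 064101 (2005); arXiv:cond-mat/0409611.
11. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Ch. 7.
12. H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
13. R. A. Campos, B. E. A. Saleh, M. C. Teich, Phys. Rev. A **40**, 1371 (1989).
14. M. S. Kim, W. Son, V. Bužek, P. L. Knight, Phys. Rev. A **65**, 032323 (2002); arXiv:quant-ph/0106136.
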